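# An elementary proof that Gaussian concentration is tight for convex functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valettas proved that the Gaussian concentration inequality can be reversed for a convex Lipschitz function whose standard deviation is comparable to its Lipschitz constant. His proof uses Ehrhard's inequality, Gaussian rearrangement, and a variance inequality of Talagrand and Bobkov–Houdré. We give a half-page proof from the Gaussian Poincaré inequality, the tangent-line inequality for convex functions, and Cauchy–Schwarz. The constants are explicit and have better dependence on the parameters than the original ones.

## 1. The theorem and earlier work

Throughout, $Z$ is a standard Gaussian vector in $\mathbb R^n$, $|\cdot|$ is the Euclidean norm, and $c,C>0$ are universal constants. For an $L$-Lipschitz function $f$, Gaussian concentration gives
$$\mathbb P\big(|f(Z)-\operatorname{med}f|\ge tL\big)\le 2e^{-t^2/2}.$$
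The main theorem of Valettas [V, Theorem 1.1] is a converse. If $f$ is also convex and $\operatorname{Var}f(Z)\ge\alpha^2L^2$ for some $0<\alpha\le1$, then
$$\mathbb P\big(|f(Z)-\operatorname{med}f|\ge tL\big)\ \ge\ c\,\alpha^8\exp\!\big(-C\alpha^{-4}\log(e/\alpha)\,t^2\big),\qquad t>0. \tag{1}$$

We prove the following statement.

**Theorem 1.** *Let $0<\alpha\le1$ and $L>0$. Let $f:\mathbb R^n\to\mathbb R$ be convex and $L$-Lipschitz, with $\operatorname{Var}f(Z)\ge\alpha^2L^2$. Then for every $m\in\mathbb R$ and every $t>0$,*
$$\mathbb P\big(|f(Z)-m|\ge tL\big)\ \ge\ \frac{\alpha^4}{64}\exp\!\Big(-\frac{32\,t^2}{\alpha^4}\Big).$$

Since $\alpha^4\ge\alpha^8$ and $\log(e/\alpha)\ge1$, the choice $m=\operatorname{med}f$ gives (1) at full strength.

### Earlier work

The proof in [V] is the only proof of (1) that I know in the literature. It has four stages.

1. Ehrhard's inequality [E1] shows that the Gaussian rearrangement $f^*:\mathbb R\to\mathbb R$ of $f$ is convex. Ehrhard's rearrangement inequality [E2] controls the Dirichlet energy of $f^*$.
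2. Talagrand's variance inequality [T], in the weighted form of Bobkov and Houdré [BH], locates a point where $f^*$ has large slope. This gives a first tail bound.
3. That bound is integrated to give lower bounds on all moments.
4. The Paley–Zygmund inequality and Gaussian concentration turn the moment bounds into (1).

Later work offers another possible route. W.-K. Chen [C] proved that $\lambda\mapsto\lambda^{-1}\log\mathbb Ee^{\lambda f(Z)}$ is convex when $f$ is convex. This gives lower bounds on exponential moments, to which stage 4 can be applied. Chen's proof uses Itô calculus and the Boué–Dupuis formula [BD]. A second proof of his theorem, by Fernández-Unzueta, Melbourne and Palafox-Castillo [FMP], uses Ehrhard's inequality.

### What is new

The new contribution is the proof in Section 2. It uses none of the results above. In particular, it needs no isoperimetry, rearrangement, hypercontractivity, stochastic calculus or concentration inequality. Its only input beyond basic probability is the Gaussian Poincaré inequality, which [V] also uses: if $G\sim N(0,vI_n)$ with $v>0$ and $h$ is Lipschitz, then
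$$\operatorname{Var}h(G)\le v\,\mathbb E|\nabla h(G)|^2. \tag{P}$$
The appendix recalls the standard short proof of (P), so the paper is self-contained.

Section 3 is not needed for Theorem 1. It shows that changing one parameter in the proof gives the refined version of (1) in [V, Theorem 2.8], and also gives an exponent that is optimal up to a logarithm.

### The idea

We reveal most of $Z$ and push the unrevealed part in the direction in which $f$ is expected to grow fastest. The variance hypothesis says that the expected slope is large, and convexity says that it persists however far we push. The direction depends only on the revealed part, so the push is conditionally a translation of a Gaussian vector, whose cost is explicit.

Comparing a random variable with a perturbed copy is a known way to bound fluctuations from below; see Chatterjee [Ch]. Our perturbation can be viewed as a one-step version of the gradient drifts in [BD], [B] and [C].

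## 2. Proof of Theorem 1

Dividing $f$ and $m$ by $L$, we may assume $L=1$. Put $\delta=\alpha^2/2$ and write $Z=X+Y$, where $X\sim N(0,(1-\delta)I_n)$ and $Y\sim N(0,\delta I_n)$ are independent. The function
$$g(x)=\mathbb Ef(x+Y)$$
is a Gaussian average of translates of $f$, so it is smooth, convex and $1$-Lipschitz.

**Step 1: $g$ has a large gradient.** By the law of total variance, followed by (P) applied to $X$ and to $Y$,
$$\alpha^2\le\operatorname{Var}f(Z)=\operatorname{Var}g(X)+\mathbb E\operatorname{Var}\big(f(Z)\mid X\big)\le\mathbb E|\nabla g(X)|^2+\delta\,\mathbb E|\nabla f(Z)|^2. \tag{2}$$
The last term is at most $\delta=\alpha^2/2$. Hence
$$\mathbb E|\nabla g(X)|^2\ge\alpha^2/2. \tag{3}$$

**Step 2: a shift along this gradient moves $f$.** Put
$$r=\frac{4t}{\alpha},\qquad U=r\,\frac{\nabla g(X)}{|\nabla g(X)|},\qquad D=f(Z+U)-f(Z),$$
with $U=0$ when $\nabla g(X)=0$. Since $U$ is a function of $X$ and $g$ is convex,
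$$\mathbb E[D\mid X]=g(X+U)-g(X)\ge\langle\nabla g(X),U\rangle=r\,|\nabla g(X)|.$$
By Jensen's inequality and (3), $\mathbb ED^2\ge r^2\alpha^2/2=8t^2$.

Let $A=\{x:|f(x)-m|\ge t\}$, and put $p=\mathbb P(Z\in A)$ and $q=\mathbb P(Z+U\in A)$. We always have $|D|\le r$, and we have $|D|\le2t$ when neither $Z$ nor $Z+U$ lies in $A$. Thus $8t^2\le\mathbb ED^2\le4t^2+r^2(p+q)$, which gives
$$p+q\ge\alpha^2/4. \tag{4}$$

**Step 3: the cost of the shift.** For $u\in\mathbb R^n$, the density of $N(u,\delta I_n)$ with respect to $N(0,\delta I_n)$ is
$$\rho_u(y)=\exp\!\Big(\frac{\langle u,y\rangle}{\delta}-\frac{|u|^2}{2\delta}\Big),\qquad\text{and}\qquad \mathbb E\rho_u(Y)^2=e^{|u|^2/\delta}.$$
Conditioning on $X$ fixes $U$. So, by Cauchy–Schwarz,
$$q=\mathbb E\big[\mathbf 1_A(Z)\,\rho_U(Y)\big]\le\sqrt p\;e^{r^2/(2\delta)}.$$
Since also $p\le\sqrt p$, inequality (4) yields $\alpha^2/4\le2\sqrt p\,e^{r^2/(2\delta)}$. Therefore
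$$p\ \ge\ \frac{\alpha^4}{64}\exp\!\Big(-\frac{16\,t^2}{\alpha^2\delta}\Big)=\frac{\alpha^4}{64}\exp\!\Big(-\frac{32\,t^2}{\alpha^4}\Big).\qquad\blacksquare$$

## 3. Other choices of $\delta$

Steps 2 and 3 use the variance hypothesis only through (3), and they use the value of $\delta$ only in the final equality. So they prove the following. Let $f$ be convex and $1$-Lipschitz, let $0<\delta<1$, and define $X$ and $g$ as above. Then for all $a>0$, $m\in\mathbb R$ and $t>0$,
$$\mathbb E|\nabla g(X)|^2\ge\frac{a^2}{2}\quad\Longrightarrow\quad\mathbb P\big(|f(Z)-m|\ge t\big)\ge\frac{a^4}{64}\exp\!\Big(-\frac{16\,t^2}{a^2\delta}\Big). \tag{5}$$

### The refined form of Valettas's theorem

For a nonconstant convex Lipschitz function $f$ with $L=\operatorname{Lip}(f)$, Valettas defines
$$\mathbf{ov}(f)=\frac{\sqrt{\operatorname{Var}f(Z)}}{L},\qquad \mathbf s(f)=\sqrt{\frac{\operatorname{Var}f(Z)}{\mathbb E|\nabla f(Z)|^2}},\qquad \tau=\mathbf{ov}(f)\,\mathbf s(f).$$
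By (P), $\mathbf s(f)\le1$, so $\tau\le\mathbf{ov}(f)$. His Theorem 2.8 bounds the probability in (1) from below by $c\tau^4\exp(-C\tau^{-2}\log(e/\tau)\,t^2)$. This is contained in the next statement.

**Corollary 2.** *For such $f$, and all $m\in\mathbb R$ and $t>0$,*
$$\mathbb P\big(|f(Z)-m|\ge tL\big)\ge\frac{\mathbf{ov}(f)^4}{64}\exp\!\Big(-\frac{32\,t^2}{\tau^2}\Big).$$

*Proof.* Assume $L=1$ and take $\delta=\mathbf s(f)^2/2$. The last term of (2) equals $\frac12\operatorname{Var}f(Z)$, so $\mathbb E|\nabla g(X)|^2\ge\mathbf{ov}(f)^2/2$. Apply (5) with $a=\mathbf{ov}(f)$. $\blacksquare$

### A nearly optimal exponent

**Corollary 3.** *Under the hypotheses of Theorem 1, let $N=\lceil\log_2(2/\alpha^2)\rceil$. Then for all $m\in\mathbb R$ and $t>0$,*
$$\mathbb P\big(|f(Z)-m|\ge tL\big)\ge\frac{\alpha^4}{256}\exp\!\Big(-\frac{32N\,t^2}{\alpha^2}\Big).$$

*Proof.* Assume $L=1$. For $0\le j\le N$, let $X_j$ and $g_j$ be the vector $X$ and the function $g$ corresponding to $\delta=2^{-j}$. Put
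$$V_j=\operatorname{Var}g_j(X_j),\qquad b_j=\mathbb E|\nabla g_j(X_j)|^2.$$
Then $V_0=0$, because $X_0=0$. The decomposition in (2) gives $V_N\ge\alpha^2-2^{-N}\ge\alpha^2/2$.

For $j\ge1$, let $W\sim N(0,2^{-j}I_n)$ be independent of $X_{j-1}$. Then $X_j$ has the law of $X_{j-1}+W$, and $g_{j-1}(x)=\mathbb Eg_j(x+W)$. The law of total variance and (P) give $V_j\le V_{j-1}+2^{-j}b_j$. Summing over $j$,
$$\sum_{j=1}^N2^{-j}\Big(b_j-\frac{\alpha^2}{4}\Big)\ge V_N-\frac{\alpha^2}{4}\ge\frac{\alpha^2}{4}.$$
Some term of this sum is at least $\alpha^2/(4N)$. For that $j$ we have both $b_j\ge\alpha^2/4$ and $2^{-j}b_j\ge\alpha^2/(4N)$. Apply (5) with $\delta=2^{-j}$ and $a^2=2b_j$. $\blacksquare$

Thus the coefficient $C\alpha^{-4}\log(e/\alpha)$ in (1) can be replaced by $C\alpha^{-2}\log(e/\alpha)$. No coefficient below $1/(2\alpha^2)$ is possible: the $1$-Lipschitz function $f(x)=\alpha x_1$ has variance $\alpha^2$ and satisfies $\mathbb P(|f(Z)|\ge t)\le2e^{-t^2/(2\alpha^2)}$.

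In the range $t\ge1$, the optimal order $\alpha^{-2}$ already follows from the one-sided estimate [V, Proposition 2.6], which is the first tail bound in stage 2 above. Our argument bypasses that estimate and does not reprove it.

## Appendix: the standard proof of (P)

By scaling, take $v=1$. Let $(H_k)_{k\in\mathbb N_0^n}$ be the orthonormal Hermite basis for the standard Gaussian measure, and put $c_k=\mathbb E[h(Z)H_k(Z)]$. For $k_i\ge1$ we have $(x_i-\partial_i)H_{k-e_i}=\sqrt{k_i}\,H_k$. Integration by parts, which is valid for Lipschitz $h$, therefore gives $\mathbb E[\partial_ih(Z)\,H_{k-e_i}(Z)]=\sqrt{k_i}\,c_k$. By Parseval's identity,
$$\mathbb E|\nabla h(Z)|^2=\sum_k(k_1+\dots+k_n)\,c_k^2\ \ge\ \sum_{k\ne0}c_k^2=\operatorname{Var}h(Z).\qquad\blacksquare$$
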